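\documentclass[reqno]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notationlist}{Notation list}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\P{\mathbf P}
\def\E{\mathbf E}
\def\F{\mathbf F}
\def\Q{\mathbf Q}
\def\Z{\mathbf Z}
\def\C{\mathbf C}
\def\one{\mathbf 1}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Sym{\mathrm{Sym}}
\def\tr{\operatorname{tr}}
\def\disc{\operatorname{disc}}

\begin{document}
\title{Irreducibility of the Alexander and Jones polynomials of random knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the closure of a long random braid on $m$ strands, conditioned to be a knot. We prove that, if $m\geq 7$, the Alexander polynomial of $K$ is irreducible with probability tending to one. The estimate is uniform in $m$ once the length exceeds a fixed power of $m$. For $3\leq m\leq 6$ the statement fails, and we show that the sixth and tenth cyclotomic polynomials are the only obstructions. We also prove that the Jones polynomial is typically irreducible for every fixed $m\geq 5$, and we give applications to concordance and to epimorphisms of knot groups. The proofs use the recently obtained zero-free half-plane for Dedekind zeta functions.
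\end{abstract}

\maketitle

\section{Introduction}

\subsection{Irreducibility of knot polynomials}
The Alexander polynomial $\Delta_K$ of a knot $K$ is an element of $\Z[t^{\pm1}]$, defined up to a unit $\pm t^s$ and satisfying $\Delta_K(1)=\pm1$. Many relations between knots force it to factor. It is multiplicative under connected sum, it has the form $f(t)f(t^{-1})$ if $K$ is slice \cite{FM}, and it is divisible by $\Delta_J$ if the group of $K$ maps onto the group of $J$. In this paper we ask whether the Alexander polynomial of a typical knot is irreducible, and we ask the same for the Jones polynomial.

Every knot is the closure of a braid, so a random walk on a braid group gives a natural model of a typical knot. In this model, Ma \cite{Ma} proved that the closure is typically hyperbolic, Freedman--Larsen--Wang \cite{FLW} studied the distribution of the Jones polynomial at roots of unity, and Dunfield--Tiozzo \cite{DT} studied the complex roots of the Alexander polynomial for positive $3$-braids. To our knowledge, irreducibility was open for every number $m\geq 3$ of strands, even under the Riemann hypothesis.

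Two groups of earlier results are close to ours. Rivin \cite{Rivin} and Kowalski \cite{Kow} proved that the characteristic polynomial of a random element of $\mathrm{Sp}_{2g}(\Z)$ is typically irreducible. This is the analogous statement for random mapping tori, but there the degree is fixed, whereas the degree of $\Delta_K$ is unbounded. For unbounded degree, Breuillard and Varj\'u \cite{BV} showed how to deduce irreducibility from the average number of roots modulo primes, assuming the Riemann hypothesis for Dedekind zeta functions. Their method was carried over to random matrices by Eberhard \cite{Eb}, and to random tridiagonal matrices by Bary-Soroker, Garzoni and Sodin \cite{BGS}. The last work, where the polynomial is an entry of a random product of $2\times2$ matrices, is the nearest precedent.

\subsection{Random braids}
The following notation is in force throughout the paper.

\begin{notationlist}\label{not1}
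\begin{itemize}
\item[$\diamond$] $B_m$ is the braid group on $m\geq3$ strands, with Artin generators $\sigma_1,\ldots,\sigma_{m-1}$. The \emph{length} of a braid is its word length in the $\sigma_i^{\pm1}$.
\item[$\diamond$] $A$ is a finite multiset that contains $1$ and generates $B_m$ as a group.
\item[$\diamond$] $M$ is the \emph{complexity} of $A$: the least integer $M\geq\max\{m,|A|\}$ such that every element of $A$ has length at most $M$, and every $\sigma_i$ is a product of at most $M$ elements of $A\cup A^{-1}$.
\item[$\diamond$] $\omega_n$ is the product of $n$ independent uniform elements of $A$, and $K_n$ is its closure.
\item[$\diamond$] $\P^*$ is probability conditioned on the event that $K_n$ is a knot, that is, that $\omega_n$ induces an $m$-cycle.
\item[$\diamond$] $\Phi_r$ is the $r$-th cyclotomic polynomial.
\end{itemize}
\end{notationlist}

The standard choice $A=\{1,\sigma_1^{\pm1},\ldots,\sigma_{m-1}^{\pm1}\}$ has $M=2m-1$. We do not require $A$ to be symmetric, so positive braids and alternating braids are included. Irreducibility is meant in $\Z[t^{\pm1}]$; in particular, a unit is not irreducible.

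Our main result is the following.

\begin{theorem}\label{t_main}
There are absolute constants $C,c>0$ such that, for every $m\geq7$, every $A$, and every $n\geq M^C$,
\[
\P^*(\Delta_{K_n}\text{ is irreducible})\geq 1-\exp(-n^c).
\]
\end{theorem}

Since the constants are absolute, the number of strands may grow like a power of $n$. Some relation between $n$ and $m$ is needed: for the standard choice of $A$ and $n=m-1$, the only knot that occurs is trivial.

The bound $m\geq7$ is sharp. With fewer strands, two cyclotomic polynomials intervene.

\begin{theorem}\label{t_small}
Let $3\leq m\leq6$ and $n\geq M^C$. With $\P^*$-probability at least $1-\exp(-n^c)$, we have
\[
\Delta_{K_n}=\Phi_6^{\,i}\,\Phi_{10}^{\,j}\,g,
\]
where $g$ is irreducible and coprime to $\Phi_6\Phi_{10}$, and $j=0$ unless $m=3$.
\end{theorem}

Each of the cyclotomic factors allowed here does occur with probability bounded away from zero; see Remark~\ref{r_sharp}.

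\subsection{Jones polynomial}
For the Jones polynomial $V_K$, we keep the number of strands fixed.

\begin{theorem}\label{t_jones}
Fix $m\geq5$ and $A$. There is $c>0$ such that, for all large $n$,
\[
\P^*(V_{K_n}\text{ is irreducible})\geq1-\exp(-n^c).
\]
For $m=3,4$, the same holds after removing from $V_{K_n}$ a power of $\Phi_{10}$.
\end{theorem}

\subsection{Concordance and epimorphisms}
Theorem~\ref{t_main} restricts the knots to which $K_n$ can be related. Concordance is understood in the topological locally flat sense, and $C,c$ are as in Theorem~\ref{t_main}.

\begin{corollary}\label{c_conc}
Let $m\geq7$ and $n\geq M^C$. With $\P^*$-probability at least $1-\exp(-n^c)$, the polynomial $\Delta_{K_n}$ divides the Alexander polynomial of every knot concordant to $K_n$, and $K_n$ is not slice.
\end{corollary}

For positive or alternating braids we can say more.

\begin{corollary}\label{c_epi}
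Let $m\geq7$ and $n\geq m^C$, and let $A=\{1,\sigma_1^{\epsilon_1},\ldots,\sigma_{m-1}^{\epsilon_{m-1}}\}$ for some signs $\epsilon_i$. With $\P^*$-probability at least $1-\exp(-n^c)$, both of the following hold:
\begin{enumerate}
\item[(i)] No knot concordant to $K_n$ has smaller genus than $K_n$.
\item[(ii)] Every epimorphism from the group of $K_n$ onto the group of a nontrivial knot is an isomorphism.
\end{enumerate}
\end{corollary}

\subsection{Zeta functions and method of proof}
We use the following recent theorem of Cureton and Thorner \cite[Theorem 1.1]{CT}, which builds on \cite{OAI}; see also Liu \cite{Liu}.

\begin{theorem}[Cureton--Thorner]\label{t_qrh}
Let $\theta=31/32$. For every number field $k$, the Dedekind zeta function $\zeta_k(s)$ has no zero with $\operatorname{Re}s>\theta$.
\end{theorem}

This result is at present a preprint, accompanied by a Lean formalization, and we use it as a black box. It enters only through Lemma~\ref{l_roots}, where any fixed $\theta<1$ would serve. All our other inputs are from the published literature.

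Following \cite{BV}, we bound the number of irreducible factors of $\Delta_{K_n}$ by its average number of roots modulo primes $p$ of size $\exp(n^\delta)$. An element $a\in\F_p^\times$ is a root exactly when the Burau matrix of $\omega_n$ at $t=a$ fixes a nonconstant vector. The main work is to show that this matrix equidistributes, apart from its determinant, in time polynomial in $m$ and $\log p$. We need this for all $a$ outside an explicit set that does not depend on $m$, including values at which the reduced Burau representation is reducible. Counting roots does not detect multiplicities, so proper powers are excluded separately, by a sieve.

\section{Random polynomials: Prime ideals and sieve}\label{s_sieve}

In this section we prove an irreducibility criterion, and we collect the tools needed to verify its hypotheses. The dependence of $f$ on $n$ is left implicit.

\begin{theorem}\label{t_criterion}
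Fix a nonzero $\Theta\in t\Z[t]$, integers $C_0>b\geq2$, and $0<\delta<1/2$. Put $X=\exp(n^\delta)$. Let $f$ be a random element of $\Z[t^{\pm1}]$ such that $f(1)=\pm1$, all exponents of $f$ lie in $[-n^2,n^2]$, and the absolute values of its coefficients sum to at most $\exp(n^2)$. Assume the following.
\begin{enumerate}
\item \textup{(Roots)} For every prime $p\in[X,2X]$ and every $a\in\F_p$ with $\Theta(a)\neq0$,
\[
\P(f(a)=0)\leq \frac1p+\frac{C_0}{p^2}.
\]
\item \textup{(Sieve)} For all distinct primes $p_1,\ldots,p_r\geq C_0$ with product at most $X$, and all $Y_j\subseteq\F_{p_j}$ with $|Y_j|\leq(p_j+1)/2$,
\[
\P(f(b)\bmod p_j\in Y_j\text{ for all }j)\leq(3/4)^r+X^{-1}.
\]
\end{enumerate}
If $n$ is large in terms of $\Theta,C_0,\delta$, then with probability at least $1-\exp(-n^{\delta/3})$ we have $f=\pm t^sug$, where $u$ is a product of irreducible factors of $\Theta$, and $g\in\Z[t]$ is irreducible and does not divide $\Theta$.
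\end{theorem}

\subsection{Proof of the criterion}
Fix a smooth function $h\geq0$, supported in $[1,2]$, with $\int h=1$. The next lemma is the prime ideal theorem in the form used in \cite{BV}, with Theorem~\ref{t_qrh} in place of the Riemann hypothesis; compare \cite{FSW}.

\begin{lemma}\label{l_roots}
Let $N\geq2$, and let $f_0\in\Z[t]$ be primitive, squarefree and coprime to $\Theta$, of degree at most $N$ and Mahler measure at most $e^N$. Let $R$ be the number of its irreducible factors, and let $z(p)$ be the number of $a\in\F_p$ with $f_0(a)=0$ and $\Theta(a)\neq0$. Then, for $X\geq 2$,
\[
\sum_p z(p)\,h(p/X)\log p=RX+O_\Theta(N^3X^\theta).
\]
\end{lemma}

\begin{proof}
Let $k$ be a number field of degree $d$ and discriminant $D_k$. The Mellin transform $\widehat h(s)=\int h(x)x^{s-1}dx$ is entire, decays rapidly in vertical strips, and has $\widehat h(1)=1$. Apply Mellin inversion to $-\zeta_k'/\zeta_k$ and move the contour to $\operatorname{Re}s=-1/2$. This gives
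\[
\sum_{\mathfrak p,\ j\geq1}h(\mathrm N\mathfrak p^j/X)\log\mathrm N\mathfrak p=X-\sum_\rho\widehat h(\rho)X^\rho+O(\log|D_k|+d),
\]
where $\rho$ runs over the nontrivial zeros of $\zeta_k$. There are $O(\log|D_k|+d\log(|T|+2))$ such zeros with $|\operatorname{Im}\rho-T|\leq1$; for this, and for the estimates on the contour, see \cite[\S\S5--6]{LO}. By Theorem~\ref{t_qrh}, the right-hand side is $X+O(X^\theta(\log|D_k|+d))$. On the left, the terms for which $\mathrm N\mathfrak p^j$ is not a prime contribute $O(d\sqrt X)$.

Sum this over the $R$ fields defined by the irreducible factors of $f_0$. The product of their discriminants divides $\disc f_0$, and $\log|\disc f_0|\ll N^2$ by Mahler's inequality. Let $D$ be the product of $\disc f_0$, the leading coefficient of $f_0$, and the resultant of $f_0$ and $\Theta$. Then $D\neq0$ and $\log|D|\ll_\Theta N^2$. For $p\nmid D$, the total number of degree one primes above $p$ in these fields is $z(p)$. For $p\mid D$ both numbers are at most $N$, so these primes contribute $O(N\log|D|)$.
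\end{proof}

In the first half of the next proof we sieve out a thin set along a random walk by means of its reductions. This is the group sieve of \cite{Kow,LM,BG}, except that we use many primes jointly instead of two at a time.

\begin{proof}[Proof of Theorem~\ref{t_criterion}]
Since $f(1)=\pm1$, the polynomial $f$ is primitive. Let $\mathcal E$ be the event that $f=\pm t^sug^\ell$, where $\ell\leq2n^2$ is a prime, $g\in\Z[t]$ has $g(0)\neq0$, and $u$ is a product of irreducible factors of $\Theta$. There are $n^{O(1)}$ possibilities for the pair $(\pm t^su,\ell)$. Fix one, and put $r=\lfloor n^{\delta/2}\rfloor$. By the Siegel--Walfisz theorem, there are distinct primes $p_1,\ldots,p_r\equiv1\pmod\ell$ between $C_0$ and $\exp(n^{\delta/2})$. Their product is at most $X$. Modulo $p_j$, the value $f(b)$ is a fixed multiple of an $\ell$-th power, and so lies in a fixed set of size at most $(p_j+1)/2$. By (2),
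\[
\P(\mathcal E)\leq n^{O(1)}\left((3/4)^r+X^{-1}\right).
\]

Let $f_0\in\Z[t]$ be the product of the distinct irreducible factors of $f$ not dividing $\Theta$, and let $R$ be their number. Outside $\mathcal E$ we have $R\geq1$, and if $R=1$ the unique factor is simple. It remains to bound $\P(R\geq2)$.

By (1), $\E z(p)\leq1+C_0/X$ for $p\in[X,2X]$. Moreover, $\sum_ph(p/X)\log p=X+O(X^\theta)$, by the case $k=\Q$ of the previous proof. Taking expectations in Lemma~\ref{l_roots}, with $N=2n^2$, we obtain $\E R\leq1+O(n^6X^{\theta-1})$. Hence
\[
\P(R\geq2)\leq\E R-1+\P(R=0)\leq O(n^6X^{\theta-1})+\P(\mathcal E),
\]
and the theorem follows.
\end{proof}

\subsection{Equidistribution in cosets}
In the finite quotients that we use, the determinant of $\omega_n$ is far from equidistributed. We therefore need a relative form of the usual bound for mixing in terms of diameter (cf.\ \cite{DS}).

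\begin{lemma}\label{l_mixing}
Let $\rho\colon B_m\to E$ be a homomorphism onto a finite group. Let $N$ be a normal subgroup of $E$, all of whose elements are images of pure braids of length at most $L$. Let $Y\subseteq E$ contain at most a proportion $\eta$ of every coset of $N$. If $M$, $L$ and $\log|E|$ are at most $n^{1/20}$, and $n$ exceeds an absolute constant, then
\[
\P^*(\rho(\omega_n)\in Y)\leq\eta+e^{-\sqrt n}.
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the law of $\rho(\omega_n)$, and let $\bar\nu$ be obtained by averaging $\nu$ on each coset of $N$. Without using purity or the bounds in terms of $n$, we first show that
\begin{equation}\label{e_mix}
\|\nu-\bar\nu\|_1\leq|E|^{1/2}\exp\left(-\frac n{M^4L^2}\right).
\end{equation}
Let $B_m$ act on $\ell^2(E)$ by right translations $R_x$, and put $T=|A|^{-1}\sum_{x\in A}R_x$. The functions that sum to zero on each coset of $N$ form an invariant subspace $\mathcal H$. Let $\xi\in\mathcal H$ be a unit vector. As $\sum_{y\in N}R_y\xi=0$, some $y\in N$ has $\|R_y\xi-\xi\|\geq\sqrt2$. This $y$ is the image of a product of at most $ML$ elements of $A\cup A^{-1}$, so some $x\in A$ has $\|R_x\xi-\xi\|\geq\sqrt2/(ML)$. Since $1\in A$,
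\[
\|T\xi\|^2=1-\frac1{2|A|^2}\sum_{x,x'\in A}\|R_x\xi-R_{x'}\xi\|^2\leq1-\frac2{M^4L^2}.
\]
Now $\nu-\bar\nu$ is the image under $T^n$ of the projection to $\mathcal H$ of the point mass at $1$. The Cauchy--Schwarz inequality gives \eqref{e_mix}.

Apply \eqref{e_mix} with $E=N=\Sym(m)$ and $L=m^2$. It shows that $K_n$ is a knot with probability at least $1/(2m)$. Next, apply it to the image of $B_m$ in $\Sym(m)\times E$, which contains $1\times N$ by purity. The event that $K_n$ is a knot is a union of cosets of $1\times N$, so
\[
\P^*(\rho(\omega_n)\in Y)\leq\eta+2m\,(m!\,|E|)^{1/2}\exp(-n^{7/10})\leq\eta+e^{-\sqrt n}.\qedhere
\]
\end{proof}

Our pure braids will come from the group $\Lambda_k$ of pure braids in the commutator subgroup $B_k'$. It has finite index in $B_k'$, which is finitely generated \cite{GL}. Thus $\Lambda_k$ is finitely generated.

\subsection{Strong approximation}
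We recall two results on diameters.
\begin{enumerate}
\item[(D1)] Let $G=\prod_j\SL_{d_j}$ be fixed. Every Cayley graph of $G(\F_p)$ with respect to a generating set has diameter at most $C_1(\log p)^{C_1}$, where $C_1$ depends only on $G$. This is due to Helfgott \cite{Hel} for $\SL_2$, and to \cite{BGT,PS} for $\SL_d$. It passes to products by \cite[Lemma 5.4]{BS}, the centre having bounded order.
\item[(D2)] Let $\Lambda\leq G(\Z[1/b])$ be Zariski dense in $G$, with a fixed finite generating set. For squarefree $Q$ coprime to $b$, the reductions of $\Lambda$ modulo $Q$ form an expander family \cite[Theorem 1]{SGV}, and so have diameter $O(\log Q)$.
\end{enumerate}
If, in (D2), $\Lambda$ maps onto $G(\F_p)$ for each $p\mid Q$, and these primes are at least $13$, then $\Lambda$ maps onto $\prod_{p\mid Q}G(\F_p)$. This follows from Goursat's lemma, as no two factors have a common nontrivial quotient.

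We also need a uniform version of strong approximation. It is a standard consequence of Nori's work.

\begin{lemma}\label{l_nori}
Let $\mathcal O\subseteq\C$ be a finitely generated ring, let $G=\prod_j\SL_{d_j}$ with all $d_j\geq2$, and let $\Lambda\leq G(\mathcal O)$ be Zariski dense in $G$. There is a nonzero $\Theta\in\mathcal O$ such that $\Lambda\to G(\F_p)$ is onto for every homomorphism $\mathcal O\to\F_p$ that does not kill $\Theta$.
\end{lemma}

\begin{proof}
The adjoint representations $\mathfrak{sl}_{d_j}$ of $\Lambda$ are irreducible and pairwise inequivalent. So $\mathrm{Ad}(\Lambda)$ spans $\prod_j\mathrm{End}(\mathfrak{sl}_{d_j})$, which is witnessed by a nonzero determinant in $\mathcal O$. By Jordan's theorem, there is $J$ such that every subgroup of $\GL_{d_j}(\F_p)$ of order prime to $p$ satisfies the law $[x^J,y^J]=1$. By density, this law fails in each projection of $\Lambda$, which is again witnessed by nonzero elements of $\mathcal O$. Let $\Theta$ be the product of all these witnesses and of all primes below a large constant.

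Let $H$ be the image of $\Lambda$ under a homomorphism not killing $\Theta$. Let $\widetilde H\leq G$ be the algebraic group generated by the one-parameter unipotent subgroups through the elements of order $p$ of $H$. Its Lie algebra is stable under $H$, hence is a sum of some of the $\mathfrak{sl}_{d_j}$. All of them occur, because every projection of $H$ has order divisible by $p$. Thus $\widetilde H=G$. By \cite[Theorem B]{Nori}, $H$ contains the subgroup of $\widetilde H(\F_p)$ generated by its elements of order $p$, which is $G(\F_p)$.
\end{proof}

\section{Alexander polynomial: The Burau representation modulo $p$}\label{s_burau}

In this section we prove Theorems~\ref{t_main} and~\ref{t_small}. The unreduced Burau representation $\psi\colon B_m\to\GL_m(\Z[t^{\pm1}])$ sends $\sigma_i$ to the matrix that acts on coordinates $i,i+1$ by
\[
\begin{pmatrix}1-t&t\\1&0\end{pmatrix}
\]
and fixes the others. For an $m\times m$ matrix $g$, let $\mathcal D(g)$ be the determinant of $I-g$ with the first row and column removed. If $\beta$ closes to a knot, then $I-\psi(\beta)$ is an Alexander matrix of this knot, and $\mathcal D(\psi(\beta))$ is its Alexander polynomial \cite[Chapter 3]{Bir}.

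\begin{notationlist}\label{not2}
\begin{itemize}
\item[$\diamond$] $F$ is a field, $a\in F^\times$, and $\psi_a$ is the specialization of $\psi$ at $t=a$, acting on column vectors.
\item[$\diamond$] $e_1,\ldots,e_m$ is the standard basis of $F^m$, and $\one=e_1+\cdots+e_m$.
\item[$\diamond$] $w$ is the row vector $(1,a,\ldots,a^{m-1})$, and $W_m=\ker w$.
\item[$\diamond$] $v_i=-ae_i+e_{i+1}$ and $\varphi_i(x)=x_i-x_{i+1}$, so that $\psi_a(\sigma_i)=I+v_i\varphi_i$.
\item[$\diamond$] $P_m=\{g\in\GL_m(F):g\one=\one,\ wg=w\}$ and $G_m=P_m\cap\SL_m(F)$.
\item[$\diamond$] $H_i$, for $1\leq i\leq m-2$, is the copy of $G_3$ acting on coordinates $i,i+1,i+2$.
\item[$\diamond$] $\Omega_c=\{x\in F^m\smallsetminus F\one:w(x)=c\}$, for $c\in F$.
\end{itemize}
\end{notationlist}

We have $\psi_a(B_m)\leq P_m$, and the $v_i$ are a basis of $W_m$. Suppose that $w(\one)\neq0$. Then $F^m=F\one\oplus W_m$ and $G_m=\SL(W_m)$. In this case $W_m$ is absolutely irreducible under $B_m$. Indeed, a nonzero invariant subspace is not killed by all the $\varphi_i$, so it contains some $v_i$. It then contains all of them, since $\varphi_{i\pm1}(v_i)\neq0$.

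\subsection{From three strands to $m$ strands}
In this subsection $F=\F_p$ with $p\geq3$, and
\begin{equation}\label{e_a}
a(1+a)(1+a+a^2)\neq0.
\end{equation}
We allow $w(\one)=0$. A \emph{move} is a conjugate of an element of $H_1$ by $\psi_a(\beta)$, where $\beta$ has length at most $m^2$.

The group $H_i$ consists of the $g$ of determinant one for which $g-I$ is a linear combination of the $v_j\varphi_{j'}$ with $j,j'\in\{i,i+1\}$. The braid $\sigma_1\cdots\sigma_{m-1}$ conjugates $\sigma_j$ to $\sigma_{j+1}$, so its image conjugates $H_i$ to $H_{i+1}$. Hence every element of every $H_i$ is a move.

\begin{lemma}\label{l_moves}
The group $G_m$ is transitive on each $\Omega_c$, and every element of $G_m$ is a product of at most $22m^2$ moves.
\end{lemma}

\begin{proof}
We argue in three steps.

(i) \emph{Any two elements of $\Omega_c$ are joined by at most $4m$ moves.}

By \eqref{e_a}, $G_3=\SL(W_3)$. So $H_i$ is transitive on the nonconstant triples $(x_i,x_{i+1},x_{i+2})$ with a given value of $s=x_i+ax_{i+1}+a^2x_{i+2}$. Let $x\in\Omega_c$. One of its triples is nonconstant. Changing the last two entries of that triple to $(1,0)$ makes the next triple nonconstant, and we continue until the last triple is nonconstant.

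Now, for $i=m-2,\ldots,2$ in turn, replace the $i$-th triple by $(s-ay,y,0)$, where $y\neq0$ and $s-ay\neq y$. Such a $y$ exists as $a\neq-1$, and it leaves the preceding triple nonconstant. Finally, replace the first triple by $(s-a,1,0)$. We have reached $(c-a,1,0,\ldots,0)$ in at most $2m$ moves.

(ii) \emph{If $v\in\Omega_0$ and $\varphi$ is a row vector with $\varphi(\one)=\varphi(v)=0$, then $I+v\varphi$ is a product of at most $9m$ moves.}

By (i), at the cost of $8m$ moves we may assume that $v=v_1$. The admissible $\varphi$ then form a space of dimension $m-2$, on which $\varphi\mapsto I+v_1\varphi$ is a homomorphism. Put
\[
\lambda_2=(1,a,-1-a,0,\ldots,0),\qquad\lambda_j=\lambda_2\,\psi_a(\sigma_3\cdots\sigma_j)\quad(3\leq j\leq m-1).
\]
For $y\in F$ we have $I+yv_1\lambda_2\in H_1$. Since $\sigma_3,\ldots,\sigma_{m-1}$ fix $v_1$, each $\lambda_j$ is admissible and each $I+yv_1\lambda_j$ is a move. The last nonzero entry of $\lambda_j$ is $-(1+a)a^{j-2}$, in position $j+1$. So the $\lambda_j$ form a basis of the admissible space, and $m-2$ further moves suffice.

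(iii) \emph{For $m\geq4$, every $g\in G_m$ can be brought into $G_{m-1}$ by multiplying, on either side, by at most $22m$ moves.}

Here $G_{m-1}$ is the stabilizer in $G_m$ of $e_m$ and of the last coordinate function $\varepsilon$. By (i), we may assume that $ge_m=e_m$. Put $w'=w-a^{m-1}\varepsilon$.

Let $\chi\notin Fw'$ be a row vector with $\chi(\one)=\chi(e_m)=0$. Then $w,\chi,\varepsilon$ are linearly independent. The solutions of $w(v)=\chi(v)=0$, $\varepsilon(v)=1$ form an affine space of dimension $m-3\geq1$, so there is one with $v\notin F\one$. The element $u_\chi=I+v\chi$ is covered by (ii), fixes $e_m$, and satisfies $\varepsilon u_\chi=\varepsilon+\chi$.

Now take $\chi=\varepsilon g-\varepsilon$, which vanishes at $\one$ and $e_m$. If $\chi\notin Fw'$, then $gu_\chi^{-1}\in G_{m-1}$. If $\chi\in Fw'$, then $w'g=w'-a^{m-1}\chi$, so $g$ preserves the line $Fw'$. As $\varphi_1\notin Fw'$, also $\varphi_1g\notin Fw'$. Replacing $g$ by $u_{\varphi_1}g$ replaces $\chi$ by $\chi+\varphi_1g\notin Fw'$, and we are in the previous case.

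The lemma follows from (i), (iii) and induction, because $G_3=H_1$.
\end{proof}

\begin{lemma}\label{l_values}
Let $g$ be uniform in a coset of $G_m$ in $P_m$, and let $Y\subseteq\F_p$. Then
\[
\P(\mathcal D(g)=0)\leq\frac1p+\frac3{p^2},\qquad\P(\mathcal D(g)\in Y)\leq\frac{|Y|+3}p.
\]
\end{lemma}

\begin{proof}
Since $w(I-g)=0$, the first row of $I-g$ is a combination of the others. Hence $\mathcal D(g)=0$ if and only if $g$ fixes some $x\neq0$ with $x_1=0$, or equivalently some $x\notin F\one$. For a given $x\notin F\one$, Lemma~\ref{l_moves} shows that $gx$ is uniform in $\Omega_{w(x)}$, a set of size at least $p^{m-1}-p$. Summing over the lines in the hyperplane $x_1=0$, we get
\[
\P(\mathcal D(g)=0)\leq\frac{p^{m-1}-1}{(p-1)(p^{m-1}-p)}\leq\frac{p+1}{p(p-1)}\leq\frac1p+\frac3{p^2}.
\]
Likewise, $\P(gv_1\in Fv_1)\leq1/p$.

Let $U=\{I+v_1\varphi:\varphi(\one)=\varphi(v_1)=0\}\leq G_m$. On a coset $Ug$, the function $\mathcal D$ is affine in $\varphi$, so it is either constant or equidistributed on $\F_p$. For the second bound it therefore suffices to show that it is nonconstant whenever $\mathcal D(g)\neq0$ and $gv_1\notin Fv_1$.

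In that case $I-g$ has image $W_m$, so there is $x$ with $x-gx=v_1$. The vector $x$ is not in the span of $\one$ and $v_1$, since otherwise $gv_1\in Fv_1$. Choose $\varphi$ with $\varphi(\one)=\varphi(v_1)=0$ and $\varphi(x)=1$. Then $(I+v_1\varphi)g$ fixes $x$, so $\mathcal D$ vanishes at this element of $Ug$, but not at $g$.
\end{proof}

\subsection{Few strands}
To use Lemma~\ref{l_moves}, we must realize $H_1$ by short pure braids. Put
\[
\Theta=t\,\Phi_1\Phi_2\Phi_3\Phi_4\Phi_6\Phi_{10}.
\]
Away from the roots of $\Theta$, three strands suffice. (For the images of these representations over finite fields in greater generality, see \cite{BM}.)

\begin{lemma}\label{l_three}
If $p\geq13$, $a\in\F_p$ and $\Theta(a)\neq0$, then $\psi_a(\Lambda_3)=G_3\cong\SL_2(\F_p)$.
\end{lemma}

\begin{proof}
The assumption gives \eqref{e_a}, and says that $-a$ has order at least $7$. The image of $B_3$ in $\GL(W_3)$ is absolutely irreducible, and its two generators have eigenvalues $1,-a$, hence projective order at least $7$. We apply Dickson's classification. The image is not in a Borel or Cartan subgroup, by absolute irreducibility. It is not in the normalizer of a Cartan subgroup, since both generators would then lie in the Cartan subgroup. Its projective image is not $A_4$, $S_4$ or $A_5$, as these have no element of order at least $7$. So it contains $\SL_2(\F_p)$. This group is perfect and $\Lambda_3$ is normal of index $3$ in $B_3'$, so both $B_3'$ and $\Lambda_3$ map onto it.
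\end{proof}

At the roots of $\Phi_6$ and $\Phi_{10}$, more strands are required. We use Squier's Hermitian form \cite{Sq}. Let $F=\C$ and $a=e^{i\tau}$ with $0<\tau<\pi$, and put $u_j=e^{-ij\tau/2}v_j$. Define a Hermitian form on $W_k$ by
\[
\langle u_j,u_j\rangle=2\cos(\tau/2),\qquad\langle u_j,u_{j\pm1}\rangle=-1,
\]
the other products being zero. Then $\sigma_j$ acts by $x\mapsto x-e^{i\tau/2}\langle x,u_j\rangle u_j$, and so preserves the form. The Gram matrix has eigenvalues
\begin{equation}\label{e_gram}
2\cos(\tau/2)-2\cos(j\pi/k),\qquad1\leq j\leq k-1.
\end{equation}

\begin{lemma}\label{l_cyclo}
Let $(\alpha,k)$ be $(e^{i\pi/3},7)$ or $(e^{3i\pi/5},4)$. Then $\psi_\alpha(\Lambda_k)$ is Zariski dense in $G_k=\SL(W_k)$.
\end{lemma}

\begin{proof}
As $\alpha^k\neq1$, the space $W_k$ is irreducible. By \eqref{e_gram} it carries an indefinite invariant form. An irreducible finite group preserves only multiples of a definite form, so the Zariski closure $\mathcal G$ of the image of $B_k$ is infinite. Its Lie algebra $\mathfrak g$ is therefore nonzero. It is traceless, because the determinant has finite image.

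Each $\sigma_j$ acts diagonalizably, with eigenvalues $1,\ldots,1,q$, where $q=-\alpha\neq\pm1$. It permutes the isotypic components of $W_k$ under the identity component of $\mathcal G$. On a cycle of $\ell\geq2$ components, its spectrum would be invariant under multiplication by $\ell$-th roots of unity, which forces $q=-1$. So every component is preserved, and $W_k$ is isotypic.

By Schur's lemma, some $\sigma_j$ does not centralize $\mathfrak g$. Then $\mathfrak g$ contains an eigenvector of $\mathrm{Ad}(\sigma_j)$ with eigenvalue $q^{\pm1}$, and such a matrix has rank one. An isotypic module admitting an operator of rank one in $\mathfrak g$ is irreducible. Thus $\mathfrak g$ is irreducible and semisimple. An irreducible semisimple Lie algebra normalized by a pseudo-reflection of determinant different from $\pm1$ is the full special linear algebra \cite[Theorem 1.4]{Katz}. Hence $\mathcal G\supseteq\SL(W_k)$. The claim follows by passing to $B_k'$, and then to its finite index subgroup $\Lambda_k$.
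\end{proof}

\subsection{Proof of Theorems~\ref{t_main} and~\ref{t_small}}
\begin{proof}
Let $\delta>0$ be a small absolute constant, and put $X=\exp(n^\delta)$. Taking $C$ large ensures that $M\leq n^\delta$ and, since $M\geq3$, that $n$ exceeds any given absolute constant. We reduce $\psi$ at a list of pairs $(p_j,a_j)$, $1\leq j\leq r$, of one of the following types.
\begin{enumerate}
\item[(a)] A single pair $(p,a)$, with $p\in[X,2X]$ and $\Theta(a)\neq0$.
\item[(b)] Pairs $(p_j,2)$, with distinct primes $p_j\geq30$ of product at most $X$. Here $\Theta(2)=2\cdot3^2\cdot5\cdot7\cdot11$ is nonzero modulo each $p_j$.
\item[(c)] A single pair $(p,a)$, with $p\in[X,2X]$ and $p\equiv1\pmod{30}$, where $a$ is the image of $\alpha$ under a homomorphism $\Z[\alpha]\to\F_p$. Here $(\alpha,k)$ is as in Lemma~\ref{l_cyclo}, and $m\geq k$.
\end{enumerate}
In each case \eqref{e_a} holds. Moreover, every element of $\prod_jH_1(p_j,a_j)$ is the image of a pure braid of length at most $L_0=C_2(\log X)^{C_2}$, with $C_2$ absolute. For (a) this follows from Lemma~\ref{l_three} and (D1). For (b) it follows from Lemma~\ref{l_three} and (D2): the image of $\Lambda_3$ in $\SL_2(\Z[1/2])$ is Zariski dense, since it maps onto $\SL_2(\F_p)$ for all $p\geq13$. For (c) it follows from Lemmas~\ref{l_cyclo} and~\ref{l_nori} and (D1), because $H_1\leq G_k$.

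Consequently, a move at one of the primes, together with the identity at the others, is the image of a pure braid of length at most $L_0+2m^2$. By Lemma~\ref{l_moves}, every element of $N=\prod_jG_m(p_j,a_j)$ is the image of a pure braid of length at most
\[
L=22rm^2(L_0+2m^2).
\]
The group $N$ is normal in the image $E$ of $B_m$, and $\log|E|\leq m^2\log(2X)$. Since $r,m\leq n^\delta$, the hypotheses of Lemma~\ref{l_mixing} hold when $\delta$ is small enough in terms of $C_2$.

Let $f=\mathcal D(\psi(\omega_n))$, under the law $\P^*$. The braid $\omega_n$ has length at most $Mn$. So the exponents of $f$ are at most $mMn$ in absolute value, and the absolute values of its coefficients sum to at most $(3^{Mn}+1)^m$. Also $f(1)=\pm1$. Thus $f$ satisfies the size conditions of Theorem~\ref{t_criterion}.

Lemmas~\ref{l_mixing} and~\ref{l_values} give, in cases (a) and (c),
\begin{equation}\label{e_root}
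\P^*(f(a)=0)\leq\frac1p+\frac3{p^2}+e^{-\sqrt n}\leq\frac1p+\frac4{p^2}.
\end{equation}
In case (b), for sets $Y_j$ of size at most $(p_j+1)/2$, they give
\[
\P^*(f(2)\bmod p_j\in Y_j\text{ for all }j)\leq\prod_j\frac{|Y_j|+3}{p_j}+e^{-\sqrt n}\leq(3/4)^r+X^{-1}.
\]
So Theorem~\ref{t_criterion} applies, with $b=2$ and $C_0=30$. None of $\Phi_1,\ldots,\Phi_4$ divides $f$, because their values at $1$ are $0,2,3,2$. Therefore, with probability at least $1-\exp(-n^{\delta/3})$, we have $f=\Phi_6^{\,i}\Phi_{10}^{\,j}g$ with $g$ irreducible and coprime to $\Phi_6\Phi_{10}$.

Finally, \eqref{e_root} in case (c) shows that $\P^*(\Phi_6\text{ divides }f)\leq2/X$ if $m\geq7$, and that $\P^*(\Phi_{10}\text{ divides }f)\leq2/X$ if $m\geq4$. Both theorems follow, with $c=\delta/4$.
\end{proof}

\begin{remark}\label{r_sharp}
The cyclotomic factors in Theorem~\ref{t_small} cannot be omitted. Let $\alpha$ have order $6$ and $m\leq6$, or let $\alpha$ have order $10$ and $m=3$. By \eqref{e_gram}, for every conjugate of $\alpha$ the form on $W_m$ is positive definite, except that for $m=6$ it is semidefinite with radical $\C\one$. Since the matrices have entries in $\Z[\alpha]$, the group $B_m$ acts on $\overline W=W_m/(W_m\cap\C\one)$ through a finite group.

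Let $\ell\in\{3,5\}$ be the order of $-\alpha$. The braid $\beta=\sigma_1^\ell\cdots\sigma_{m-1}^\ell$ closes to a knot, and $\psi_\alpha(\beta)=I$. For fixed $A$ and large $n$, with probability bounded away from zero, $\omega_n$ has the same permutation as $\beta$ and acts trivially on $\overline W$. Then $I-\psi_\alpha(\omega_n)$ is zero if $m\leq5$, and has rank at most $2$ if $m=6$. In both cases $\Delta_{K_n}(\alpha)=0$.
\end{remark}

\section{Jones polynomial: Zariski density}

In this section $m$ and $A$ are fixed, and we prove Theorem~\ref{t_jones}. We begin with the facts that we need about the Jones representations.

By \cite{Jones}, there are representations $\pi_j\colon B_m\to\GL_{d_j}(\Z[t^{\pm1}])$, for $0\leq j\leq m/2$, with $d_j=\binom mj-\binom m{j-1}$, such that the following holds. If $\beta$ closes to a knot $K$, then $V_K$ equals, up to a unit,
\begin{equation}\label{e_jones}
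f_\beta(t)=\sum_j\frac{t^j(1+t+\cdots+t^{m-2j})}{1+t}\,\tr\pi_j(\beta).
\end{equation}
Put $G=\prod_{j\geq1}\SL_{d_j}$.
\begin{enumerate}
\item[(J1)] If $\alpha\in\C^\times$ is not a root of unity, the image of $B_m'$ under $(\pi_j)_{j\geq1}$, specialized at $t=\alpha$, is Zariski dense in $G$ (Kuperberg \cite{Kup}).
\item[(J2)] Let $r\geq5$ and $r\neq6$, and assume $r\neq10$ if $m\leq4$. Up to a nonzero factor, $V_K(e^{2\pi i/r})$ is a fixed linear combination, with nonzero coefficients, of the traces of $\beta$ in the irreducible unitary Jones representations at $e^{2\pi i/r}$. These are defined over a number field, at least one has dimension at least $2$, and the closure of their joint image contains the product of the special unitary groups \cite[Theorem 0.1]{FLW}.
\item[(J3)] For every knot $K$, we have $V_K(1)=1$, and $|V_K(e^{i\pi/3})|$ is a power of $\sqrt3$ \cite{Jones,LiM}.
\end{enumerate}
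In (J1) and (J2), it follows that the image of $\Lambda_m$ is Zariski dense in the corresponding product of special linear groups.

\begin{lemma}\label{l_trace}
Let $d\geq2$, and let $g$ be uniform in a coset of $\SL_d(\F_p)$ in $\GL_d(\F_p)$. Then $\P(\tr g=y)\leq1/(p-1)$ for every $y\in\F_p$.
\end{lemma}

\begin{proof}
For $d=2$, at most $p^2+p$ of the $p^3-p$ matrices with a given determinant have trace $y$. For $d\geq3$, add a uniform linear combination of the other rows to the first. This makes the trace uniform unless $g_{21}=\cdots=g_{d1}=0$, an event of probability at most $p^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_jones}]
Embed $\Z[t^{\pm1}]$ in $\C$. By (J1) and Lemma~\ref{l_nori}, there is a nonzero $\Theta\in\Z[t]$ such that $\Lambda_m$ maps onto $G(\F_p)$ at $t=a$ whenever $\Theta(a)\neq0$ in $\F_p$. We may assume that $t(1+t)(1+t+\cdots+t^{m-2})$ divides $\Theta$. Fix an integer $b\geq2$ with $\Theta(b)\neq0$, a large $C_0$, and a small $\delta>0$, all depending on $m$. Put $X=\exp(n^\delta)$.

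We apply Theorem~\ref{t_criterion} to $f=f_{\omega_n}$, under $\P^*$. Its exponents are $O(n)$, its coefficients are $e^{O(n)}$, and $f(1)=\pm1$. If $\Theta(a)\neq0$, the coefficient of $\tr\pi_1$ in \eqref{e_jones} is nonzero at $a$, and $d_1=m-1\geq2$. Fixing all the other components and using Lemma~\ref{l_trace}, we see that \eqref{e_jones} takes any given value on at most a proportion $1/(p-1)$ of each coset of $G(\F_p)$.

Condition (1) now follows from Lemma~\ref{l_mixing} with $N=G(\F_p)$, the length bound being (D1). Condition (2) follows from the same lemma with $N=\prod_jG(\F_{p_j})$, the length bound being (D2), which applies by (J1). Hence, with probability at least $1-\exp(-n^{\delta/3})$, the polynomial $V_{K_n}$ is an irreducible polynomial coprime to $\Theta$, times a product of irreducible factors of $\Theta$.

It remains to bound $\P^*(V_{K_n}(\alpha)=0)$ for each of the finitely many nonzero roots $\alpha$ of $\Theta$, omitting those of order $10$ if $m\leq4$. By (J3), a root of unity of order $1,2,3,4$ or $6$ is never a root of $V_{K_n}$. In the other cases, after replacing $\alpha$ by a Galois conjugate, (J1) or (J2) applies. The equation $V_{K_n}(\alpha)=0$ then becomes a fixed linear relation, with nonzero coefficients, among the traces of $\omega_n$ in finitely many representations over a number field.

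Reduce these representations modulo a degree one prime of norm $p\in[X,2X]$. By Lemma~\ref{l_nori}, for large $n$ the group $\Lambda_m$ maps onto the product of their special linear groups over $\F_p$. By (D1) and Lemmas~\ref{l_mixing} and~\ref{l_trace}, the relation holds with probability at most $1/(p-1)+e^{-\sqrt n}\leq2/X$. The theorem follows, with $c=\delta/4$.
\end{proof}

\section{Applications}

In both proofs we work on the event, provided by Theorem~\ref{t_main}, that $\Delta=\Delta_{K_n}$ is irreducible.

\subsection{Corollary~\ref{c_conc}: Concordance}
\begin{proof}[Proof of Corollary~\ref{c_conc}]
Let $J$ be concordant to $K_n$. By the Fox--Milnor condition \cite{FM}, which also holds in the locally flat category, $\Delta\Delta_J$ equals $f(t)f(t^{-1})$ up to a unit, for some $f\in\Z[t^{\pm1}]$. Since $\Delta$ is irreducible and equals $\Delta(t^{-1})$ up to a unit, it occurs in this product with even multiplicity. So $\Delta$ divides $\Delta_J$. In particular, $J$ is not the trivial knot.
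\end{proof}

\subsection{Corollary~\ref{c_epi}: Epimorphisms}
\begin{proof}[Proof of Corollary~\ref{c_epi}]
Here $M=m$. Since $K_n$ is a knot, every generator occurs in $\omega_n$, and each occurs with only one sign. By Stallings \cite{St2}, $K_n$ is fibred, so its genus is $\frac12\deg\Delta$. Any knot $J$ has genus at least $\frac12\deg\Delta_J$. Thus (i) follows from the proof of Corollary~\ref{c_conc}.

For (ii), let $\phi\colon\Gamma\to\Gamma_J$ be an epimorphism from the group of $K_n$ onto the group of a nontrivial knot $J$. It is an isomorphism on abelianizations, and it maps $\Gamma'$ onto $\Gamma_J'$. The group $\Gamma'$ is free of rank $\deg\Delta$. Hence $\Gamma_J'$ is finitely generated, so $J$ is fibred \cite{St1} and $\Gamma_J'$ is free of rank $\deg\Delta_J>0$.

The induced surjection of Alexander modules shows that $\Delta_J$ divides $\Delta$. By irreducibility the two polynomials agree up to a unit, so the two free groups have the same rank. Free groups of finite rank are Hopfian, hence $\phi$ is injective on $\Gamma'$, and therefore on $\Gamma$.
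\end{proof}

\end{document}
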